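\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rc}{\check r}
\newcommand{\rhoc}{\check\rho}
\newcommand{\nm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{A short proof of the gluing theorem for $G_2$-instantons\\
on resolutions of $G_2$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platt constructed $G_2$-instantons on resolutions of $G_2$-orbifolds by gluing
a rigid instanton on the orbifold to a family of rigid instantons on
Eguchi--Hanson space. We give a short proof of his theorem, including its
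estimate. The blow-up analysis is replaced by two direct inequalities, one from
the Green kernel of the orbifold and one from an integration by parts on the
local model. The orbifold instanton need not be irreducible. The method also
proves Platt's theorem on rigid Fueter sections over the singular set of
$T^7/\Gamma$.
\end{abstract}

\tableofcontents

\section{Introduction}

The group $G_2$ is one of the two exceptional cases in Berger's classification
of Riemannian holonomy groups. Joyce \cite{Joy96} obtained compact manifolds
with this holonomy by resolving flat orbifolds $T^7/\Gamma$. Joyce and
Karigiannis \cite{JK21} later resolved quotients $Y/\Gamma$ of curved
$G_2$-manifolds. In both cases the resolution $N_t$ arises by inserting
Eguchi--Hanson spaces of size $t$ along the three-dimensional singular set $L$.

Donaldson and Thomas \cite{DT98} proposed to study such manifolds through their
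$G_2$-instantons. Walpuski \cite{Wal13} constructed examples on Joyce's
manifolds from flat orbifold connections, and Platt \cite{Pla22} extended this
to curved connections and curved orbifolds. Platt starts from a
$G_2$-instanton $\theta$ on $Y/\Gamma$ and a compatible family $s$ of
anti-self-dual (ASD) instantons on Eguchi--Hanson space, parametrised by $L$.
He patches them to a connection $A_t$ on a bundle $E_t\to N_t$. The following
is his main theorem. The norm and the connection $A_t$ are recalled in
Sections~\ref{sec:res} and~\ref{sec:preglue}.

\begin{theoremA}
Let $\theta$ be infinitesimally rigid and let $s(x)$ be rigid for every
$x\in L$. Fix $\alpha\in(0,1)$ and $\delta\in(-1,0)$. Then for all small $t$
there is a smooth
$\underline a_t=(\xi_t,a_t)\in(\Omega^0\oplus\Omega^1)(N_t,\Ad E_t)$ such that
$A_t+a_t$ is a $G_2$-instanton for the torsion-free $G_2$-structure on $N_t$,
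and
\[
 \nm{\underline a_t}_{C^{1,\alpha}_{-1,\delta;t}}\le ct^{1/18}
\]
with $c$ independent of $t$.
\end{theoremA}

The difficulty is to bound the inverse of the linearised operator uniformly in
$t$. In \cite{Pla22}, which follows \cite{Wal13,Wal17}, this is done by
contradiction. A sequence of counterexamples may concentrate on the orbifold,
near the exceptional set, or on the neck, and the neck splits into four
subcases. The limits are excluded by removal of singularities and by Liouville
theorems on two model spaces. For related problems, Brendle \cite{Bre03}
patches together inverses of model operators, and Majewski \cite{Maj25}
develops a general weighted Fredholm theory for Dirac operators on orbifold
resolutions.

We prove the bound directly. The idea is to ask for \emph{more} decay away from
the exceptional set than the theorem requires, namely $r^{-\beta}$ with
$5/2<\beta<3$. Because $\beta<3$, the Green kernel of the smooth manifold $Y$
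preserves this decay, which controls the orbifold and the whole neck at once
(Lemma~\ref{lem:outer}). Because $\beta>5/2$, cutting off at distance $Kt$ in
all seven directions costs only $K^{5/2-\beta}$ in an $L^2$ estimate, which
controls the rest (Lemma~\ref{lem:inner}). We take $\beta=11/4$. No limits are
extracted in dimension seven, and no operator is inverted on a non-compact
seven-dimensional space. A change of gauge condition also removes the
irreducibility of $\theta$, which the proof in \cite{Pla22} uses.

With some additions the argument gives the second gluing theorem of
\cite{Pla22} as well. Its terms are explained in Section~\ref{sec:fueter}.

\begin{theoremB}
Let $N_t$ be the resolution of $T^7/\Gamma$. Let $\theta$ be infinitesimally
rigid and let $s$ be an infinitesimally rigid Fueter section. Fix
$\delta\in(-1,0)$ and a small $\alpha>0$. Then for all small $t$ there is a
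smooth $\underline a_t=(\xi_t,a_t)$ such that $A_t+a_t$ is a $G_2$-instanton
and $\nm{\underline a_t}_{\mathfrak X_t}\le ct^{2-2\alpha}$.
\end{theoremB}

From \cite{Pla22} we take only definitions. We quote the construction of the
$G_2$-structures, the decay of infinitesimal deformations of instantons in
dimension four, and standard elliptic theory. The general scheme, the weighted
H\"older norms and the product formula \eqref{eq:product} come from
\cite{Wal13,Wal17}. Combining an $L^2$ estimate with interior regularity at
scale $t$ is an idea of Joyce \cite{Joy96}, and estimating a Green operator on
power weights by convolution is classical. Our contribution is the choice of
weight which lets these two estimates close against each other.

Sections~\ref{sec:back} and~\ref{sec:res} collect what we need about gauge
theory and about $N_t$. Theorem~A is proved in Section~\ref{sec:glue}.
Section~\ref{sec:fueter} is needed only for Theorem~B.

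\section{Background}\label{sec:back}

All bundles have a compact structure group with a fixed invariant inner product
on its Lie algebra. Constants $c$ do not depend on $t$. Dependence on the
auxiliary parameters $\Lambda$ and $K$ is shown by a subscript.

\subsection{Gauge Theory in Dimension $4$}

Let $X$ be an Eguchi--Hanson space and $\rc$ the pullback of the radius of
$\C^2/\{\pm1\}$. Put $\rhoc=(1+\rc^4)^{1/4}$. For a finite energy ASD
instanton $I$ on $X$ let
\[
 \delta_I=(d_I^*,d_I^+):\Omega^1\to\Omega^0\oplus\Omega^+,\qquad
 D_I=\begin{pmatrix}0&\delta_I\\ \delta_I^*&0\end{pmatrix},
\]
acting on forms with values in the adjoint bundle. With the usual normalisation
of the metric on $\Lambda^+$, $D_I$ is a twisted Dirac operator. The curvatures
of $X$ and $I$ are bounded by $c\rhoc^{-4}$, and hence so is the Weitzenb\"ock
term $D_I^2-\nabla^*\nabla$.

\begin{proposition}[{\cite[Proposition 5.10]{Wal13}}]\label{prop:decay}
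An element of $\ker\delta_I^*$ which tends to zero at infinity vanishes. An
element $\kappa\in\ker\delta_I$ which tends to zero at infinity satisfies
$|\nabla^k\kappa|=O(\rhoc^{-3-k})$ for all $k\ge0$.
\end{proposition}

These $\kappa$ form the tangent space $V_I$ of the framed moduli space, and $I$
is called \emph{rigid} if $V_I=0$. Let $H$ be the completion of the compactly
supported sections in the norm
$\nm f_H=\nm{\nabla f}_{L^2}+\nm{f/\rhoc}_{L^2}$.

\begin{lemma}\label{lem:four}
For $f\in H$ we have $\inf_{\kappa\in V_I}\nm{f-\kappa}_H\le c\nm{D_If}_{L^2}$.
\end{lemma}

\begin{proof}
Hardy's inequality on $\R^4$, applied to $|f|$ cut off to the end of $X$, gives
$\nm{f/\rhoc}_{L^2}\le c(\nm{\nabla f}_{L^2}+\nm{f/\rhoc^2}_{L^2})$. With the
Weitzenb\"ock formula we obtain
\[
 \nm f_H\le c\big(\nm{D_If}_{L^2}+\nm{f/\rhoc^2}_{L^2}\big).
\]
By Rellich's lemma $f\mapsto f/\rhoc^2$ is compact from $H$ to $L^2$, so
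$D_I:H\to L^2$ has closed range. If $D_If=0$, interior estimates on balls of
radius comparable to $\rhoc$ give $|f|\le c\rhoc^{-1}\nm f_H$. The kernel is
therefore $V_I$, by Proposition~\ref{prop:decay}.
\end{proof}

\subsection{Gauge Theory on $G_2$-manifolds}

A $G_2$-structure $\varphi$ determines a metric and a $4$-form
$\psi=\Theta(\varphi)=*\varphi$. It is torsion-free if $\varphi$ and $\psi$ are
closed. A connection $A$ is a \emph{$G_2$-instanton} if $F_A\wedge\psi=0$.

Given any metric and any closed $4$-form $\psi$ on an oriented $7$-manifold,
define operators on $(\Omega^0\oplus\Omega^1)(\Ad E)$ by
\[
 \cL_A(\xi,a)=\big(d_A^*a,\ d_A\xi+*(\psi\wedge d_Aa)\big),\qquad
 m(\xi,a)=(\xi,0).
\]
Both are formally self-adjoint. If the metric and $\psi$ come from a
torsion-free $G_2$-structure, then $\cL_A$ is a twisted Dirac operator.

For any metric, $*(F_A\wedge\psi)$ is $d_A^*$-closed by the Bianchi identity.
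On a compact manifold it is thus $L^2$-orthogonal to $d_A\xi$, and as in
\cite[Proposition 3.7]{Wal13}
\begin{equation}\label{eq:higgs}
 *(F_A\wedge\psi)+d_A\xi=0\quad\Longrightarrow\quad F_A\wedge\psi=0.
\end{equation}

A $G_2$-instanton $\theta$ on a compact $G_2$-orbifold $Y/\Gamma$ is
\emph{infinitesimally rigid} if $d_\theta^*a=0$, $\psi\wedge d_\theta a=0$ has
no non-zero $\Gamma$-invariant solution on $Y$.

\begin{lemma}\label{lem:mass}
If $\theta$ is infinitesimally rigid, then $\cL_0:=\cL_\theta+m$ is injective
on $\Gamma$-invariant sections.
\end{lemma}

\begin{proof}
Let $\cL_0(\xi,a)=0$. Since $F_\theta\wedge\psi=0$, the forms $d_\theta\xi$ and
$*(\psi\wedge d_\theta a)$ are $L^2$-orthogonal, so both vanish. Then
$\nm\xi_{L^2}^2=-\langle d_\theta^*a,\xi\rangle=0$. Hence $d_\theta^*a=0$, and
$a=0$ by rigidity.
\end{proof}

Finally, pull an ASD instanton $I$ back to $\R^3\times X$ with its product
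$G_2$-structure, and identify $T^*\R^3$ with $\Lambda^+$. Then
$\cL_I=\sum_{i=1}^3\gamma_i\partial_i+D_I$, where the Clifford multiplications
$\gamma_i$ anticommute with each other and with $D_I$
\cite[Section 7]{Wal13}. So for compactly supported $f$,
\begin{equation}\label{eq:product}
 \nm{\cL_If}_{L^2}^2=\sum_i\nm{\partial_if}_{L^2}^2+\nm{D_If}_{L^2}^2 .
\end{equation}

\section{Resolutions of $G_2$-orbifolds}\label{sec:res}

\subsection{The Manifold and the Norms}

Let $Y$ be compact with a torsion-free $G_2$-structure $\varphi$, and put
$\psi=\Theta(\varphi)$. Let $\Gamma$ be a finite group of automorphisms whose
non-trivial stabilisers have order two. As in \cite{JK21}, assume that the
singular set $L\subset Y/\Gamma$ carries a nowhere vanishing harmonic $1$-form.
It determines a fibrewise resolution $P\to L$ of the normal cone
$\nu/\{\pm1\}$ by Eguchi--Hanson spaces $P_x$. On $P$ there are the forms
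\[
 \varphi^P_t=e_{123}-t^2\sum_ie_i\wedge\omega_i,\qquad
 \psi^P_t=\Theta(\varphi^P_t)
 =\tfrac12t^4\omega_1^2-t^2\sum_{\text{cyclic}}e_{jk}\wedge\omega_i .
\]
Here $(e_i)$ is a local orthonormal coframe of $L$, and $(\omega_i)$ is the
hyperk\"ahler triple of the fibres, extended by a fixed horizontal
distribution.

Put $r=t\rc$ and fix a small $R>0$. The manifold $N_t$ is obtained by replacing
the tube of radius $R$ about $L$ with $U=\{r<R\}\subset P$. Set $r=R$ outside
$U$, and let $\rho=(t^4+r^4)^{1/4}$. Thus $t\le\rho\le1$, and $\rho=t\rhoc$ on
$U$.

We use the metric $g_t$ of the $G_2$-structure $\varphi_t$ recalled below. For
a fixed small $\varepsilon_0$, the balls $\mathbb B_p$ of radius
$\varepsilon_0\rho(p)$ have uniformly bounded geometry after rescaling to unit
size. This follows from \eqref{eq:geo-in} and \eqref{eq:geo-out}, because the
fibres are ALE. For a positive function $h$ define
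\[
 \nm f_{k;h}=\sup_p\frac1{h(p)}\Big(\sum_{j\le k}\rho(p)^j
 \sup_{\mathbb B_p}|\nabla^jf|
 +\rho(p)^{k+\alpha}[\nabla^kf]_{\alpha,\mathbb B_p}\Big).
\]
On $N_t$ we write $f=O(h)$ if $\rho^k|\nabla^kf|\le c_kh$ for every $k\ge0$,
uniformly in $t$. The norm of $C^{1,\alpha}_{-1,\delta;t}$ in
\cite{Wal17,Pla22} is uniformly equivalent to $\nm\cdot_{1;h_\delta}$, where
\[
 h_\delta=\rho^{-1}\big((t/\rho)^{|\delta|}+\rho^{|\delta|}\big).
\]

\subsection{The $G_2$-structures}

Joyce and Karigiannis \cite[Sections 3--6]{JK21} construct a closed
$G_2$-structure $\varphi_t$ and a closed $4$-form $\psi_t$ on $N_t$ with
\begin{align}
 \varphi_t-\varphi^P_t,\ \ \psi_t-\psi^P_t&=O(\rho)
   &&\text{on }U,\label{eq:geo-in}\\
 \varphi_t-\varphi,\ \ \psi_t-\psi&=O(t^2\rho^{-2})
   &&\text{on }\{r\ge t\}.\label{eq:geo-out}
\end{align}
These are weak forms of their estimates. In their formulae each difference is a
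sum of terms $O(t\rhoc^{-2})$, $O(\rho^2)$ and $O(\rhoc^{-4})$. In
\eqref{eq:geo-in} the third kind occurs only for $\rc\ge t^{-4/5}$, and in
\eqref{eq:geo-out} the second kind occurs only for $\rc\le2t^{-1/9}$. Using
\eqref{eq:geo-in} for $\rho\le t^{2/3}$ and \eqref{eq:geo-out} elsewhere, we
get
\begin{equation}\label{eq:torsion}
 \vartheta:=\varphi_t-*\psi_t=O(t^{2/3}).
\end{equation}

The torsion-free structure of \cite[Theorem 6.4]{JK21} is
$\tilde\varphi_t=\varphi_t+\zeta$, where $\zeta$ is smooth and exact and
$\nm\zeta_{L^\infty}\le ct^{1/18}$. It is produced by Joyce's existence theorem
\cite[Theorem 10.3.7 and Section 11.6]{Joy00}, as a solution of
\begin{equation}\label{eq:joyce}
 d^*\zeta=d^*\big(\vartheta+\ell(\zeta)\vartheta+q(\zeta)\big).
\end{equation}
Here $\ell$ is a constant multiple of $\langle\varphi_t,\cdot\rangle$. Up to
sign and Hodge star, $q$ is the remainder in the first order Taylor expansion
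of $\Theta$ at $\varphi_t$. Put $\tilde\psi_t=\Theta(\tilde\varphi_t)$. The next
lemma is the analogue of \cite[Proposition 4.20]{Wal13}.

\begin{lemma}\label{lem:holder}
We have $\nm{\tilde\psi_t-\psi_t}_{0;1}\le ct^{1/18}$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:joyce} is $(d+d^*)\zeta$. The interior Schauder
estimate for $d+d^*$ with right side in divergence form, applied on the balls
$\mathbb B_p$, gives
\[
 \nm\zeta_{0;1}\le c\big(\nm\vartheta_{0;1}+\nm\zeta_{L^\infty}\big)
 \big(1+\nm\zeta_{0;1}\big).
\]
Hence $\nm\zeta_{0;1}\le ct^{1/18}$ for small $t$. Now use the smoothness of
$\Theta$ and \eqref{eq:torsion}.
\end{proof}

\section{The Gluing Construction for Instantons}\label{sec:glue}

\subsection{The Pregluing Construction}\label{sec:preglue}

Let $\theta$ be a $G_2$-instanton on an orbifold bundle $E_0\to Y/\Gamma$.
Compactify each fibre of $P$ by an orbifold point, using the coordinate
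$z=y/|y|^2$ for $y\in\nu_x$, and call the result $\hat P$. The second
ingredient is a smooth connection $B$ on an orbifold bundle over $\hat P$ such
that
\begin{itemize}
 \item $I_x=B|_{P_x}$ is ASD for every $x\in L$;
 \item along $\{z=0\}\cong L$, the bundle and $B$ are identified
 $\mathbb Z_2$-equivariantly with $(E_0,\theta)|_L$.
\end{itemize}
In \cite{Pla22}, following \cite{DS11}, the family $s$ enters through such a
connection $B=s(A)$, and $I_x$ represents $s(x)$. For Theorem~A we use nothing
else about $B$, except that every $I_x$ is rigid.

Use radial parallel transport from $z=0$ for $B$, and from $L$ for $\theta$.
Over $\{0<r<R\}$ this identifies both bundles with the pullback of $E_0|_L$,
and so defines $E_t$. With $A_\infty$ the pullback of $\theta|_L$, write
$B=A_\infty+\sigma$ and $\theta=A_\infty+b$. Fix a smooth cut-off function
$\chi_0$ with $\chi_0=1$ on $[0,\frac12]$ and support in $[0,1)$. Put
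$\chi^+=\chi_0(r/R)$ and $\chi^-=1-\chi_0(r/2t)$. The approximate solution is
\[
 A_t=A_\infty+\chi^-b+\chi^+\sigma .
\]
It equals $B$ on $\{r\le t\}$ and $\theta$ outside $U$.

The form $b$ is smooth and vanishes along $L$, so $b=O(\rho)$ for $r\ge t$. The
form $\sigma$ is smooth in $(x,z)$ and vanishes at $z=0$. As $z=O(t/\rho)$ and
$dz=O(t\rho^{-2})$, we have $\sigma=O(t\rho^{-2})$ for $r\ge t$. Therefore
\begin{equation}\label{eq:conn}
 A_t-B=O(\rho)\ \text{ on }U,\qquad
 A_t-\theta=O(t\rho^{-2})\ \text{ on }\{r\ge t\}.
\end{equation}
Likewise $F_B$ is smooth on $\hat P$, so its vertical, mixed and horizontal
parts are $O(t^2\rho^{-4})$, $O(t\rho^{-2})$ and $O(1)$. The vertical part is
ASD and so has zero wedge product with $\psi^P_t$. Hence
\begin{equation}\label{eq:curv}
 F_B,\ F_{A_t}=O(1+t^2\rho^{-4}),\qquad F_B\wedge\psi^P_t=O(1+t\rho^{-2}).
\end{equation}

\subsection{Pregluing Estimate}

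We work with the weight
\[
 W=\rho^{-1}\big((t/\rho)^{7/4}+\rho^{|\delta|}\big),
\]
which satisfies $W\le h_\delta\le2\rho^{-1}$. All Hodge stars and adjoints on
$N_t$ are those of $g_t$. Let $e_t=(0,*(F_{A_t}\wedge\tilde\psi_t))$.

\begin{proposition}\label{prop:error}
We have $\nm{e_t}_{0;W/\rho}\le ct^{1/18}$.
\end{proposition}

\begin{proof}
By \eqref{eq:curv}, $F_{A_t}=O(W/\rho)$. So Lemma~\ref{lem:holder} gives the
required bound for $F_{A_t}\wedge(\tilde\psi_t-\psi_t)$. To estimate
$F_{A_t}\wedge\psi_t$, compare it with $F_B\wedge\psi^P_t$ where
$\rho\le t^{1/3}$, and with $F_\theta\wedge\psi=0$ elsewhere. By
\eqref{eq:geo-in}, \eqref{eq:geo-out}, \eqref{eq:conn} and \eqref{eq:curv},
\[
 F_{A_t}\wedge\psi_t=
 \begin{cases}
  O(1+t\rho^{-2})&\text{if }\rho\le t^{1/3},\\
  O(t\rho^{-3})&\text{if }\rho\ge t^{1/3}.
 \end{cases}
\]
Since $\rho W\ge(t/\rho)^2+\rho\ge\max\{\rho,t^{2/3}\}$, both are
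$O(t^{1/3}W/\rho)$.
\end{proof}

\subsection{Linear Estimates}\label{sec:linear}

Let $\cL_t=\cL_{A_t}+m$, formed with $g_t$ and $\psi_t$. It is formally
self-adjoint, and it is elliptic by \eqref{eq:torsion}.

\begin{proposition}\label{prop:linear}
Under the hypotheses of Theorem~A and for small $t$, the operator
$\cL_t:C^{1,\alpha}\to C^{0,\alpha}$ is invertible and
$\nm u_{1;W}\le c\nm{\cL_tu}_{0;W/\rho}$.
\end{proposition}

Fix $u$ and write $M_1=\nm u_{1;W}$ and $M_0=\nm{\cL_tu}_{0;W/\rho}$. The
interior Schauder estimates on the balls $\mathbb B_p$ give
\begin{equation}\label{eq:schauder}
 M_1\le c\big(M_0+\sup|u|/W\big).
\end{equation}
The first lemma bounds $|u|/W$ where $\rho/t$ is large. It uses only the
rigidity of $\theta$.

\begin{lemma}\label{lem:outer}
On $N_t$ we have $|u|\le c\big(M_0+(t/\rho)^{1/8}M_1\big)W$.
\end{lemma}

\begin{proof}
This is trivial for $r\le2t$. Regard $\chi^-u$ as a $\Gamma$-invariant section
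over $Y$. By \eqref{eq:geo-out} and \eqref{eq:conn},
$|(\cL_t-\cL_0)u|\le c(t/\rho)(|\nabla u|+|u|/\rho)$ on $\{r\ge t\}$. Also
$|d\chi^-|\le ct\rho^{-2}$. As $t/\rho\le(t/\rho)^{1/8}$, we get
\begin{equation}\label{eq:source}
 |\cL_0(\chi^-u)|\le c\big(M_0+(t/\rho)^{1/8}M_1\big)W/\rho .
\end{equation}

By Lemma~\ref{lem:mass}, invariant sections are orthogonal to $\ker\cL_0$. So
$\chi^-u$ is recovered from $\cL_0(\chi^-u)$ by the Green operator of $\cL_0$
on $Y$. This is a fixed pseudodifferential operator of order $-1$ on a compact
$7$-manifold, so its kernel is bounded by $c\,d(p,p')^{-6}$
\cite[Chapter 7]{Tay11}. Moreover
\begin{equation}\label{eq:green}
 \int_Yd(p,p')^{-6}\,r(p')^{-\beta-1}\,dp'\le c\,r(p)^{-\beta}
 \qquad\text{for }0<\beta<3 .
\end{equation}
To see this, take coordinates $\R^3\times\R^4$ near the fixed set and integrate
over $\R^3$. What remains is a multiple of
$\int_{\R^4}|y-y'|^{-3}|y'|^{-\beta-1}dy'$, which converges and is homogeneous
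of degree $-\beta$ in $y$.

Since $r\le\rho$, the right side of \eqref{eq:source} is bounded by the
corresponding combination of the four powers $r^{-\beta-1}$ with
\[
 \beta=\tfrac{11}4,\quad\tfrac{23}8,\quad1-|\delta|,\quad\tfrac98-|\delta| .
\]
Apply \eqref{eq:green} to each of them, and use that $\rho\le2r$ for $r\ge2t$.
\end{proof}

The second lemma concerns the model operator on the sets
\[
 \Omega_K=\{(\tau,p)\in\R^3\times P_x:\ |\tau|\le K,\ \rc(p)\le K\}.
\]
It uses only the rigidity of the $I_x$.

\begin{lemma}\label{lem:inner}
Let $x\in L$, $\Lambda\ge1$ and $K\ge4\Lambda$. Every $C^1$ section $f$ over
$\Omega_K$ satisfies
\[
 \sup_{\Omega_\Lambda}|f|\le c_\Lambda\Big(K^{7/2}\sup_{\Omega_K}|\cL_{I_x}f|
 +K^{-1/4}\sup_{\Omega_K}\rhoc^{11/4}|f|\Big).
\]
\end{lemma}

\begin{proof}
In a local trivialisation of $\hat P$, the operators $D_{I_x}:H\to L^2$ depend
continuously on $x$. As $L$ is compact and $V_{I_x}=0$, Lemma~\ref{lem:four}
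holds with one constant for all $x$. Square it, integrate over $\R^3$ and use
\eqref{eq:product}. For compactly supported $f'$ this gives
\begin{equation}\label{eq:coercive}
 \nm{f'/\rhoc}_{L^2}\le c\nm{\cL_{I_x}f'}_{L^2}.
\end{equation}
Take $f'=\chi^2f$ with $\chi=\chi_0(|\tau|/K)\chi_0(\rc/K)$, so that
$|d\chi|\le c/K$. With all norms in $L^2(\Omega_K)$,
\[
 \nm{\chi^2f/\rhoc}\le c\nm{\cL_{I_x}f}+cK^{-1}\nm{\chi f},\qquad
 \nm{\chi f}^2\le\nm{\chi^2f/\rhoc}\,\nm{\rhoc f},
\]
the second by Cauchy--Schwarz. Hence
\[
 \nm{\chi^2f/\rhoc}\le c\nm{\cL_{I_x}f}+cK^{-2}\nm{\rhoc f}.
\]
Now $\nm1\le cK^{7/2}$ and $\nm{\rhoc^{-7/4}}\le cK^{7/4}$, while $\chi=1$ on
$\Omega_{2\Lambda}$. So the asserted bound holds for
$\nm f_{L^2(\Omega_{2\Lambda})}$. We conclude by the interior estimate
$\sup_{\Omega_\Lambda}|f|\le c_\Lambda\big(\sup_{\Omega_{2\Lambda}}
|\cL_{I_x}f|+\nm f_{L^2(\Omega_{2\Lambda})}\big)$.
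\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Fix $\Lambda\ge1$ and $K\ge4\Lambda$, and let $t$ be small in terms of $K$. For
$x\in L$, use one of finitely many local trivialisations of $P$ preserving
$\rc$, lifted to the bundle, to define
\[
 j:\Omega_K\to U,\qquad j(\tau,p)=(\exp_x(t\tau),p).
\]
By \eqref{eq:geo-in}, \eqref{eq:conn} and the smoothness of $B$, the data
$t^{-2}j^*g_t$, $t^{-4}j^*\psi_t$ and $j^*A_t$ differ from the product
structure and from $I_x$ by at most $c_Kt$ in $C^1$. Under this rescaling $m$
becomes $tm$. Furthermore $\rhoc^{-11/4}\le tW\le2\rhoc^{-11/4}$ on $\Omega_K$.
For $u=(\xi,a)$, the section $f=(tj^*\xi,j^*a)$ has size comparable to $t|u|$.
It therefore satisfies
\[
 \rhoc^{11/4}|f|\le cM_1,\qquad|\cL_{I_x}f|\le cM_0+c_KtM_1 .
\]
So Lemma~\ref{lem:inner} bounds $|u|/W$ on $\{r\le\Lambda t\}$, and
Lemma~\ref{lem:outer} bounds it elsewhere. Inserting both bounds in
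\eqref{eq:schauder} gives
\[
 M_1\le c_{\Lambda,K}M_0
 +\big(c\Lambda^{-1/8}+c_\Lambda K^{-1/4}+c_{\Lambda,K}\,t\big)M_1 .
\]
Choose $\Lambda$, then $K$, then $t$ so that the bracket is at most $\frac12$.
This proves the estimate. So $\cL_t$ is injective, and being self-adjoint and
elliptic it is invertible.
\end{proof}

\subsection{Deforming to Genuine Solutions}

\begin{proof}[Proof of Theorem A]
We solve the system
\[
 d_{A_t}^*a+\xi=0,\qquad*(F_{A_t+a}\wedge\tilde\psi_t)+d_{A_t+a}\xi=0
\]
for $u=(\xi,a)$. It is equivalent to
\begin{equation}\label{eq:fixed}
 u=-\cL_t^{-1}\big(e_t+S_tu+Q_t(u,u)\big),
\end{equation}
where
\[
 S_tu=\big(0,*((\tilde\psi_t-\psi_t)\wedge d_{A_t}a)\big),\qquad
 Q_t(u,u')=\big(0,\tfrac12*(\tilde\psi_t\wedge[a\wedge a'])+[a,\xi']\big).
\]
Lemma~\ref{lem:holder} and $W^2\le2W/\rho$ give
\[
 \nm{S_tu}_{0;W/\rho}\le ct^{1/18}\nm u_{1;W},\qquad
 \nm{Q_t(u,u')}_{0;W/\rho}\le c\nm u_{1;W}\nm{u'}_{1;W}.
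\]
By Propositions~\ref{prop:error} and~\ref{prop:linear}, the right side of
\eqref{eq:fixed} is a contraction of the ball $\nm u_{1;W}\le Ct^{1/18}$, for a
fixed large $C$ and all small $t$. Its fixed point $\underline a_t$ is smooth,
because $\cL_t+S_t$ is elliptic with smooth coefficients. By \eqref{eq:higgs},
$F_{A_t+a_t}\wedge\tilde\psi_t=0$. The estimate follows from $W\le h_\delta$.
\end{proof}

\section{Fueter Sections on the Resolution of $T^7/\Gamma$}\label{sec:fueter}

We now allow $V_x:=V_{I_x}\ne0$. As in \cite{Wal17,Pla22}, we split off the
component of a section along $V_x$ and control it by the linearised Fueter
operator.

\subsection{The Setting}

On the resolution of $T^7/\Gamma$, the bundle $(P,\varphi^P_t)$ is locally a
product. Joyce's closed forms $\varphi_t,\psi_t$ \cite{Joy96} satisfy
\eqref{eq:geo-out}, and they satisfy \eqref{eq:geo-in} with $O(t^4)$ in place
of $O(\rho)$. By \cite[Theorem 4.58]{Pla20}, for $\alpha>0$ and $\beta<0$ close
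to zero there is a torsion-free structure $\tilde\varphi_t=\varphi_t+d\eta$
with $\nm\eta_{2;\rho^\beta}\le ct^{7/2-\beta}$. This is the structure meant in
Theorem~B. It satisfies
\begin{equation}\label{eq:improved}
 \nm{\tilde\psi_t-\psi_t}_{0;1}\le ct^{5/2}.
\end{equation}
We take $\alpha<1/8$, and in this section we use the weight
\[
 W=\rho^{-1}\big((t/\rho)^{7/4}+t^\alpha\big),\qquad\text{so that}\qquad
 t^\alpha\rho^{-1}\le W\le2\rho^{-1}.
\]

For $0<\beta<3$, the $\delta_{I_x}$ form a smooth family of Fredholm operators
on $1$-forms of weight $\rhoc^{-\beta}$ \cite{LM85}. By
Proposition~\ref{prop:decay} they are surjective with kernel $V_x$. So the
$V_x$ form a smooth vector bundle $V\to L$, and the constant in
Lemma~\ref{lem:four} is again uniform in $x$. A smooth section of $V$ and its
horizontal derivatives decay like $\rhoc^{-\beta}$ for every $\beta<3$. In
particular, on $N_t$ they are $O(t^{7/4}\rho^{-11/4})$.

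Let $\Pi$ be the fibrewise $L^2$ projection to $V$, which does not depend on
$t$. Let $T=\sum_i\gamma_i\nabla^B_{e_i}$. For the structure $\varphi^P_t$ we
have $\cL_B=T+D$, where $D$ is the fibrewise operator. The connection $B=s(A)$
is defined so that $F_B(e_i,\cdot)|_{P_x}=\nabla_is\in V_x$. The \emph{Fueter
equation} $\sum_i\gamma_i\nabla_is=0$ thus says that the mixed part of $F_B$
has zero wedge product with $\psi^P_t$. The Levi-Civita connection of the
moduli space is given by $L^2$ projection, so the linearised Fueter operator is
$\Pi T$, acting on sections of $V$. It is elliptic, and $s$ is
\emph{infinitesimally rigid} if it is injective. Writing $|\cdot|_k$ for the
$C^{k,\alpha}$ norm over $L$, we then have $|v|_1\le c|\Pi Tv|_0$.

Put $\iota v=\chi^+v$ and $\Pi_tw=\Pi(\chi^+w)$. For small $t$, $\Pi_t\iota$ is
an automorphism of $V$. So each section $w$ on $N_t$ splits uniquely as
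\[
 w=u+\iota v,\qquad\Pi_tu=0 .
\]
The norm of \cite{Pla22} is
$\nm w_{\mathfrak X_t}=t^{|\delta|/2}\nm u_{C^{1,\alpha}_{-1,\delta;t}}+t|v|_1$.
Since $\rho h_\delta\ge t^{|\delta|/2}$,
\begin{equation}\label{eq:X}
 \nm w_{\mathfrak X_t}\le c\nm u_{1;W}+t|v|_1 .
\end{equation}

\subsection{Pregluing Estimate}

\begin{proposition}\label{prop:error2}
We have $\nm{e_t}_{0;\rho^{-2}}\le ct^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:curv} and \eqref{eq:improved} it suffices to show
$F_{A_t}\wedge\psi_t=O(t^2\rho^{-2})$. In the radial gauge,
$\partial_{\rc}\,\sigma(e_i)=F_B(\partial_{\rc},e_i)$, and this decays like
$\rc^{-3}$ by Proposition~\ref{prop:decay}. So $\sigma(e_i)$ vanishes to second
order at $z=0$. Thus $\sigma=O(t^2\rho^{-3})$, and the horizontal part of
$F_B-F_{A_\infty}$ is $O(t^2\rho^{-2})$. Its other parts have zero wedge
product with $\psi^P_t$.

On $\{2t\le r\le R/2\}$ we have
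$F_{A_t}=F_\theta+(F_B-F_{A_\infty})+[b\wedge\sigma]$. Each term contributes
$O(t^2\rho^{-2})$: the first by \eqref{eq:geo-out}, the second by the above and
$\psi_t-\psi^P_t=O(t^4)$, and the third because $b=O(\rho)$. On $\{r\le2t\}$,
both $F_{A_t}-F_B$ and $F_B\wedge\psi_t$ are $O(1)$. On $\{r\ge R/2\}$, both
$F_{A_t}-F_\theta$ and $F_\theta\wedge\psi_t$ are $O(t^2)$.
\end{proof}

\subsection{Linear Estimates}

\begin{proposition}\label{prop:linear2}
If $t$ is small and $\Pi_tu=0$, then $\nm u_{1;W}\le c\nm{\cL_tu}_{0;W/\rho}$.
\end{proposition}

\begin{proof}
We follow Section~\ref{sec:linear}. Lemma~\ref{lem:outer} holds for the new
weight, the last two exponents now being $1$ and $\frac98$. Only
Lemma~\ref{lem:inner} has to be changed.

Put $\epsilon=\alpha/2$, so that
$|\kappa|\le c\rhoc^{\epsilon-3}\nm\kappa_{L^2}$ for $\kappa\in V_x$. Let $f'$
be supported in $\{\rc\le K\}\subset P_x$. By Lemma~\ref{lem:four} there is
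$\kappa\in V_x$ with $\nm{f'-\kappa}_H\le c\nm{D_{I_x}f'}_{L^2}$. Pair
$f'-\kappa$ with $\kappa$ over $\{\rc\le K\}$. On this set
$\nm{\rhoc\kappa}_{L^2}\le cK^\epsilon\nm\kappa_{L^2}$, and for large $K$ it
carries at least half of $\nm\kappa_{L^2}^2$. We get
$\nm\kappa_{L^2}\le c(K^\epsilon\nm{D_{I_x}f'}_{L^2}+\nm{\Pi f'}_{L^2})$. So for
sections supported in $\Omega_K$, \eqref{eq:coercive} is replaced by
\[
 \nm{f'/\rhoc}_{L^2}\le
 c\big(K^\epsilon\nm{\cL_{I_x}f'}_{L^2}+\nm{\Pi f'}_{L^2}\big).
\]
The proof of Lemma~\ref{lem:inner} now gives its conclusion with the powers
$K^{7/2+\epsilon}$ and $K^{2\epsilon-1/4}$, and with the additional term
$K^{3/2}\sup_\tau\nm{\Pi(\chi^2f)(\tau)}_{L^2(P_x)}$ inside the bracket.

Let $f$ be the rescaling of $u$. It is defined for all $\rc<R/t$, and
$|f|\le cM_1(\rhoc^{-11/4}+t^\alpha\rhoc^{-1})$. Let $\kappa$ be a unit vector
in the fibre of $V$ over $\exp_x(t\tau)$. By assumption
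$\chi^+f(\tau,\cdot)$ is orthogonal to $\kappa$. Therefore
\[
 \big|\langle\chi^2f(\tau,\cdot),\kappa\rangle_{L^2}\big|
 \le cM_1\int_{K/2}^{R/t}\big(\rc^{-11/4}+t^\alpha\rc^{-1}\big)
 \rc^{\epsilon}\,d\rc
 \le cM_1\big(K^{\epsilon-7/4}+t^\epsilon\big).
\]
Replacing this fibre of $V$ by $V_x$ costs at most $c_KtM_1$. So the additional
term is at most $(cK^{\epsilon-1/4}+c_Kt^\epsilon)M_1$. As $2\epsilon<1/4$, we
can again choose $\Lambda$, $K$ and $t$ in turn to absorb $M_1$.
\end{proof}

\begin{lemma}\label{lem:cross}
For sections $v$ of $V$, and sections $f,u$ on $N_t$ with $\Pi_tu=0$:
\begin{enumerate}
 \item[(a)] $\nm{\iota v}_{1;W}\le c|v|_1$ and
   $\nm{\cL_t\iota v}_{0;\rho^{-2}}\le ct|v|_1$;
 \item[(b)] $|\Pi_tf|_0\le ct^{-1-\alpha}\nm f_{0;\rho^{-2}}$;
 \item[(c)] $|\Pi_t\cL_t\iota v-\Pi Tv|_0\le ct^{1/2}|v|_1$;
 \item[(d)] $|\Pi_t\cL_tu|_0\le ct^{-1/2}\nm u_{1;W}$.
\end{enumerate}
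\end{lemma}

\begin{proof}
Write $(f,\kappa)=t^{-2}\int_{P_x}\langle f,\kappa\rangle$, using the metric of
$\varphi^P_t$. On vertical $1$-forms this is the $t$-independent $L^2$ product
which defines $\Pi$. Suppose that $f$ is supported in $U$, that
$\nm f_{0;\rho^{-n}}\le1$, and that $\kappa=O(t^{7/4}\rho^{-11/4})$. Taking a
H\"older quotient along $L$ costs a factor $\rho^{-\alpha}\le t^{-\alpha}$, so
\begin{equation}\label{eq:pair}
 |(f,\kappa)|_0\le ct^{-1/4-\alpha}\int_t^1\rho^{1/4-n}d\rho\le
 \begin{cases}
  ct^{-1-\alpha}&\text{if }n=2,\\
  ct^{-1/2}&\text{if }n=1.
 \end{cases}
\end{equation}
This proves (b).

On $U$, the first order coefficients of $\cL_t-m-\cL_B$ are $O(t^4)$ and the
zeroth order ones are $O(\rho)$. Since $Dv=0$ and $mv=0$,
\[
 \nm{\cL_t\iota v-\chi^+Tv}_{0;\rho^{-2}}\le ct^{7/4}|v|_1 .
\]
Now (a) follows from $t^{7/4}\rho^{-11/4}\le\min\{W,t\rho^{-2}\}$. For (c),
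apply (b) to the last display. It remains to note that
$|\Pi((1-(\chi^+)^2)Tv)|_0\le ct^{3/2}|v|_1$, because
$\int_{R/2t}^\infty\rc^{-11/2}\rc^3d\rc\le ct^{3/2}$.

For (d), put $u'=\chi^+u$. Then
$\nm{\chi^+\cL_tu-\cL_Bu'}_{0;\rho^{-1}}\le c\nm u_{1;W}$. Let $\kappa$ be a
smooth local section of $V$. We have $(Du',\kappa)=0$. As $\gamma_i$ preserves
$V$, we also have $(u',\gamma_i\kappa)=0$. Differentiating this in the
direction $e_i$ and summing gives $(\cL_Bu',\kappa)=(u',T\kappa)$. So (d)
follows from two applications of \eqref{eq:pair} with $n=1$.
\end{proof}

\subsection{Deforming to Genuine Solutions}

\begin{proof}[Proof of Theorem B]
Let $w=u+\iota v$ with $\Pi_tu=0$, and let $f=\cL_tw$. For small $t$,
Proposition~\ref{prop:linear2}, Lemma~\ref{lem:cross} and the rigidity of $s$
give
\begin{equation}\label{eq:system}
 \nm u_{1;W}\le c\big(\nm f_{0;W/\rho}+t^{1-\alpha}|v|_1\big),\qquad
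 |v|_1\le c\big(|\Pi_tf|_0+t^{-1/2}\nm u_{1;W}\big).
\end{equation}
Define
\[
 \nm w_*=\nm u_{1;W}+t^{1/2}|v|_1,\qquad
 \nm f_{**}=\nm f_{0;W/\rho}+t^{1/2}|\Pi_tf|_0 .
\]
Since $1-\alpha>1/2$, \eqref{eq:system} implies
$\nm w_*\le c\nm{\cL_tw}_{**}$. In particular $\cL_t$ is invertible. By
Lemma~\ref{lem:cross},
\[
 \nm w_{1;W}\le ct^{-1/2}\nm w_*,\qquad
 \nm f_{**}\le ct^{-1/2-\alpha}\nm f_{0;\rho^{-2}} .
\]
With Proposition~\ref{prop:error2} and \eqref{eq:improved} these give
\[
 \nm{e_t}_{**}\le ct^{3/2-\alpha},\qquad
 \nm{S_tw}_{**}\le ct^{3/2-\alpha}\nm w_* .
\]
We also have
\[
 \nm{Q_t(w,w')}_{**}\le ct^{-1-\alpha}\nm w_*\nm{w'}_* .
\]
For the terms containing $u$ or $u'$ this follows in the same way. The
remaining term satisfies
$\nm{Q_t(\iota v,\iota v')}_{0;W/\rho}\le c|v|_1|v'|_1$. If it were formed with
the product structure, it would be a horizontal $1$-form and $\Pi_t$ would
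annihilate it. So \eqref{eq:improved} and Lemma~\ref{lem:cross}(b) give
$|\Pi_tQ_t(\iota v,\iota v')|_0\le ct^{3/2-\alpha}|v|_1|v'|_1$. Both bounds
suffice, as $|v|_1|v'|_1\le t^{-1}\nm w_*\nm{w'}_*$.

Since $t^{-1-\alpha}t^{3/2-\alpha}\to0$, the contraction principle solves
\eqref{eq:fixed} with $\nm w_*\le ct^{3/2-\alpha}$. As before, the solution
$\underline a_t=w$ is smooth and gives a $G_2$-instanton. It satisfies
$|v|_1+\nm w_{1;W}\le ct^{1-\alpha}$. Hence
\[
 \nm{\cL_tw}_{0;W/\rho}=\nm{e_t+S_tw+Q_t(w,w)}_{0;W/\rho}\le ct^{2-2\alpha}.
\]
The first inequality of \eqref{eq:system} now gives
$\nm u_{1;W}\le ct^{2-2\alpha}$, and \eqref{eq:X} completes the proof.
\end{proof}

\end{document}
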